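\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nt}[1]{\|#1\|_{\T}}

\begin{document}

\title[Fourier frames for Cantor measures with varying base]{Cantor measures with varying base admit Fourier frames under a sharp summability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 42C15, 42B05}
\keywords{Fourier frames, Cantor--Moran measure, infinite convolution}

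\begin{abstract}
We consider the Cantor--Moran measure obtained by keeping the first $q_n$ out of $b_n$ subintervals at step $n$. If $(q_n)$ is eventually constant or tends to infinity, we prove that this measure admits a Fourier frame if and only if $\sum_n (q_n/b_n)^2\dist(b_n/q_n,\Z)<\infty$. The condition is sufficient for arbitrary $(q_n)$. In particular, a two-digit measure admits a Fourier frame exactly when the reciprocals of its odd bases are square summable.
\end{abstract}

\maketitle

\section{Introduction and result}

\subsection{}
Let $\mu$ be a Borel probability measure on $\R$ and write $e_\lambda(x)=e^{2\pi i\lambda x}$. Given a countable set $\Lambda\subset\R$, we say that $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ is a \emph{Fourier frame} for $\mu$, with bounds $0<A\le B<\infty$, when
$$
 A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2\le B\|f\|^2,
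 \qquad f\in L^2(\mu).
$$
If $E(\Lambda)$ can be chosen to be an orthonormal basis, then $\mu$ is \emph{spectral}.

This paper is about Cantor measures whose base may change from one step to the next. Fix integers $2\le q_n\le b_n$, and put $N_0=1$ and $N_n=b_1\cdots b_n$. The associated \emph{Cantor--Moran measure} $\mu$ is the distribution of
\begin{equation}\label{eq:def}
 \sum_{n=1}^\infty\frac{\omega_n}{N_n},
\end{equation}
where the digits $\omega_n$ are independent and $\omega_n$ is uniform on $\{0,\dots,q_n-1\}$. Up to a dilation, the choice $q_n=2$, $b_n=3$ gives the middle third Cantor measure.

\subsection{}
Orthonormal bases for these measures are well understood. The first singular examples, with constant $b_n$ and $q_n$, were found by Jorgensen and Pedersen \cite{JP}, and Strichartz \cite{Str} allowed the data to vary. An and He \cite{AH} showed that $\mu$ is spectral if $q_n$ divides $b_n$ for all $n$. Divisibility for all $n\ge2$ is in fact necessary and sufficient, see \cite{ALZ}.

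For frames,!the decisive step is recent. De Dios Pont, Liehr and Taylor \cite{DLT}, and independently Fu, Song and Wang \cite{FSW}, proved that two-digit measures with a constant odd base have no Fourier frame, which answers a question from \cite{Str}. The obstruction was extended to more digits and to certain non-integer ratios by Fu and Wang \cite{FW} and by Wang and Tang \cite{WT}, and overlapping measures are studied in \cite{W}. As a result, when $b_n=b$ and $q_n=q$ are constant, a frame exists if and only if $q$ divides $b$ \cite{WT}. All these theorems concern self-similar measures.

Once the base varies, frames and orthonormal bases part ways. Lai and Wang \cite{LW} built non-spectral infinite convolutions with Fourier frames from towers of nearly orthogonal finite Fourier matrices whose errors are summable. For the measure \eqref{eq:def} with two digits, an odd base $b_n$ produces an error of order $1/b_n$, so their method needs the odd bases to satisfy $\sum 1/b_n<\infty$. Where the boundary lies between this construction and the obstruction of \cite{DLT,FSW} has, to our knowledge, remained open.

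\subsection{}
We locate this boundary. Write $\nt{t}=\dist(t,\Z)$ and set
$$
 x_n=\frac{b_n}{q_n},\qquad \delta_n=\frac{\nt{x_n}}{x_n^2}.
$$
Thus $\delta_n=0$ precisely when $q_n$ divides $b_n$.

\begin{theorem}\label{thm:main}
Suppose that $(q_n)$ is eventually constant or tends to infinity. Then $\mu$ admits a Fourier frame if and only if
\begin{equation}\label{eq:criterion}
 \sum_{n=1}^\infty\delta_n<\infty.
\end{equation}
For arbitrary $(q_n)$, condition \eqref{eq:criterion} implies that $\mu$ admits a Fourier frame with integer frequencies.
\end{theorem}

The first assertion covers every monotone sequence $(q_n)$, and it puts no restriction on the bases. If $q_n=q$ does not divide $b_n$, then $q/b_n^2\le\delta_n\le q^2/b_n^2$. This gives the following special case.

\begin{corollary}
If $q_n=q$ for all $n$, then $\mu$ admits a Fourier frame if and only if
$$
 \sum_{n:\ q\nmid b_n}\frac1{b_n^2}<\infty.
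$$
\end{corollary}

With two digits, for example, there is a frame for $b_n=2n+1$, although $\sum1/b_n$ diverges. There is none for $b_n=2\lfloor\sqrt n\rfloor+1$, although $b_n\to\infty$. If $b_n=2q_n+1$, then there is a frame for $q_n=(n+1)^2$ and none for $q_n=n+1$.

We do not obtain a complete answer when $(q_n)$ oscillates. For such sequences we prove the sufficient condition \eqref{eq:criterion} and the necessary condition in Theorem~\ref{thm:necessary}, and these need not coincide.

\subsection{}
The necessity of \eqref{eq:criterion} rests on the key idea of \cite{DLT}. The upper frame bound makes $F=|\widehat\mu|^2$ summable over $\Lambda$. A function of the $n$th digit must nevertheless receive a fixed amount of energy, while the share of each fixed frequency tends to zero as $n\to\infty$. The Cauchy--Schwarz inequality and the summability of $F$ then give a contradiction, provided that the energy cannot hide near the zeros of $F$. In \cite{DLT,FSW,FW} it cannot hide there, because a zero at one level forces a zero at an earlier level. For two digits, the estimate in \cite{DLT} loses a factor $b^2$, and so no single level gives a contradiction when the bases grow. We instead average test functions over many levels, with weight at most $\delta_n$ on level $n$, and prove a second moment bound for the average. The divergence of $\sum\delta_n$ is exactly what allows these weights to have total mass one arbitrarily far out.

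The construction of frames is governed by the same quantity. At level $n$ we find frequencies that control all functions with mean zero and give energy $O(\delta_n)$ to the constants. These finite systems are not nearly tight, so they cannot be multiplied together as in \cite{LW}. We use each of them only at the first digit, after a suitable stopping time, on which the function oscillates. The remaining digits are treated by weighted Parseval systems, in the spirit of \cite{DR}. The weights are removed at the end by a theorem of Freeman and Speegle \cite{FS}.

\subsection{Usage of Large Language Models}
This paper was written by a large language model. The proofs have not been checked in a proof assistant.

\section{Preliminaries}

\subsection{}
We write $e(t)=e^{2\pi it}$. The map \eqref{eq:def} is injective outside a countable set of digit sequences, and this set has probability zero. Hence we may regard elements of $L^2(\mu)$ as functions of the independent digits. In particular,
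$$
 e_\lambda=\prod_{n\ge1}e(\lambda\omega_n/N_n).
$$
Let $V_j$ be the space of functions of $\omega_1,\dots,\omega_j$. These spaces increase, and their union is dense in $L^2(\mu)$. For an integer $q\ge2$ define
$$
 \Phi_q(t)=\Big|\frac1q\sum_{d=0}^{q-1}e(dt)\Big|^2
 =\frac{\sin^2(\pi qt)}{q^2\sin^2(\pi t)}.
$$
Then $0\le\Phi_q\le1$ and
$$
 F(\lambda)=|\langle1,e_\lambda\rangle|^2=\prod_{n\ge1}\Phi_{q_n}(\lambda/N_n).
$$

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item We have $\sum_{k=0}^{q-1}\Phi_q(t-k/q)=1$ for all $t$, and
$$
 \Phi_q(t)\le\frac{\sin^2(\pi qt)}{4q^2\nt{t}^2},\qquad t\notin\Z.
$$
\item If $|\lambda|\le N_j/2$, then $\prod_{n>j}\Phi_{q_n}(\lambda/N_n)\ge4/\pi^2$.
\item If $f\perp V_j$, then $|\langle f,e_\lambda\rangle|\le2\pi|\lambda|N_j^{-1}\|f\|$ for all $\lambda\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (1) is Parseval's identity on $\Z/q\Z$, and the inequality follows from $|\sin\pi t|\ge2\nt t$.

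For (2), let $s(t)=\sin(\pi t)/(\pi t)$, an even function that decreases on $[0,1]$. If $n>j$, then $|b_n\lambda/N_n|\le1/2$, and so
$$
 \Phi_{q_n}(\lambda/N_n)=\frac{s(q_n\lambda/N_n)^2}{s(\lambda/N_n)^2}
 \ge\frac{s(\lambda/N_{n-1})^2}{s(\lambda/N_n)^2}.
$$
The product of the right-hand sides is $s(\lambda/N_j)^2\ge4/\pi^2$.

For (3), note that $0\le\sum_{n>j}\omega_n/N_n\le1/N_j$. Hence $e_\lambda$ is uniformly within $2\pi|\lambda|/N_j$ of an element of $V_j$.
\end{proof}

\subsection{}
The only deep result that we use is the following special case of the discretization theorem for continuous frames \cite{FS}.

\begin{theorem}[Freeman--Speegle]\label{thm:FS}
Let $(v_\lambda)_{\lambda\in\Z}$ be a bounded family in a separable Hilbert space. Suppose that there are weights $\sigma(\lambda)\in[0,\infty)$ and constants $0<A\le B<\infty$ with
$$
 A\|f\|^2\le\sum_{\lambda\in\Z}\sigma(\lambda)|\langle f,v_\lambda\rangle|^2\le B\|f\|^2
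$$
for all $f$. Then there is a sequence of integers $(\lambda_j)$, possibly with repetitions, such that $(v_{\lambda_j})$ is a frame.
\end{theorem}

If the $v_\lambda$ are unit vectors, then no integer is repeated more often than the upper frame bound of $(v_{\lambda_j})$. We may therefore delete the repetitions and still have a frame.

\section{Characters on Cantor sets}

Throughout this section, $E(\Lambda)$ is a Fourier frame for $\mu$ with bounds $A,B$. Our test functions are the unit vectors $\psi_{n,k}=e(k\omega_n/q_n)$ and their products. If $(k_n)$ is a sequence of integers with finitely many non-zero terms, then by independence
\begin{equation}\label{eq:coefficient}
 \Big|\Big\langle\prod_n\psi_{n,k_n},e_\lambda\Big\rangle\Big|^2
 =\prod_{n\ge1}\Phi_{q_n}\Big(\frac\lambda{N_n}-\frac{k_n}{q_n}\Big).
\end{equation}
Put $L=\lceil32B/A\rceil$ and $\eta=1/(4L)$, and define
\begin{equation}\label{eq:J}
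 J=\{n\ge2:\ \delta_n>0,\ \text{and}\ q_{n-1}\ge L\ \text{or}\ q_n\mid q_{n-1}\}.
\end{equation}
For $n\in J$ let $\alpha_n=\nt{x_n}\in[1/q_n,1/2]$ and
$$
 K_n=\Big\{k\in\N:\frac1{4\alpha_n}\le k\le\frac1{2\alpha_n}\Big\}.
$$
For $y\ge1$, the interval $[y/2,y]$ contains at least $\lceil\lfloor y\rfloor/2\rceil\ge y/3$ integers. Hence
\begin{equation}\label{eq:K}
 \#K_n\ge\frac1{6\alpha_n},\qquad
 1\le k\le\frac{q_n}2\quad\text{and}\quad\nt{kx_n}\ge\frac14\quad\text{for }k\in K_n.
\end{equation}
For $k\in K_n$, the $n$th factor of $F$ vanishes at the centers of the intervals that make up the set
$$
 U_{n,k}=\Big\{\lambda\in\R:\ \Big\|\frac\lambda{N_n}-\frac k{q_n}\Big\|_{\T}\le\frac\eta{b_n}\Big\}.
$$
We first show that $\psi_{n,k}$ receives little energy from this set.

\begin{proposition}\label{prop:near}
For $n\in J$ and $k\in K_n$ we have
$$
 \sum_{\lambda\in\Lambda\cap U_{n,k}}|\langle\psi_{n,k},e_\lambda\rangle|^2\le\frac A2.
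$$
\end{proposition}

\begin{proof}
Write $q=q_{n-1}$. By \eqref{eq:coefficient}, there is a function $R\ge0$ such that
$$
 |\langle\psi_{n-1,m}\psi_{n,k},e_\lambda\rangle|^2
 =\Phi_q\Big(\frac\lambda{N_{n-1}}-\frac mq\Big)R(\lambda),\qquad 0\le m<q.
$$
We apply the upper frame bound for each $m$ and add. By Lemma~\ref{lem:basic}(1), this gives $\sum_{\lambda\in\Lambda}R(\lambda)\le qB$.

Let $\lambda\in U_{n,k}$ and $t=\lambda/N_{n-1}$. Multiplying by the integer $b_n$ in the definition of $U_{n,k}$, we get $\nt{t-kx_n}\le\eta$. Thus $\nt t\ge1/8$ by \eqref{eq:K}, and
$$
 q\,\Phi_q(t)\le\frac{16\sin^2(\pi qt)}q.
$$
If $q\ge L$, the right-hand side is at most $16/L$. Otherwise $q<L$ and $q_n$ divides $q$. Then $qkx_n\in\Z$, and the right-hand side is at most $16\pi^2q\eta^2\le16/L$. Taking $m=0$ above, we conclude that the sum in the statement is at most $16B/L\le A/2$.
\end{proof}

Away from $U_{n,k}$, the coefficients of $\psi_{n,k}$ can be compared with $F$. Define
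$$
 T_{n,k}(\lambda)=\frac{\sin^2(\pi\lambda/N_n)}{\sin^2\big(\pi(\lambda/N_n-k/q_n)\big)}
 \quad\text{for }\lambda\notin U_{n,k},
$$
and put $T_{n,k}=0$ on $U_{n,k}$.

\begin{proposition}\label{prop:far}
Let $n\in J$ and $k\in K_n$.
\begin{enumerate}
\item If $\lambda\notin U_{n,k}$, then $F(\lambda)T_{n,k}(\lambda)=|\langle\psi_{n,k},e_\lambda\rangle|^2$.
\item If $n'\in J\setminus\{n\}$ and $k'\in K_{n'}$, then $\sum_{\lambda\in\Lambda}F(\lambda)T_{n,k}(\lambda)T_{n',k'}(\lambda)\le B$.
\item If $|\lambda|\le N_{n-1}/2$, then $T_{n,k}(\lambda)\le\pi^2\lambda^2/N_{n-1}^2$.
\item Suppose that $0\le t_m\le\alpha_n^2/x_n^2$ for $m\in K_n$ and that $\sum_mt_m\le1$. Then $\sum_{m\in K_n}t_mT_{n,m}(\lambda)\le3/\eta^2$ for all $\lambda\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $q=q_n$, $b=b_n$, $\theta=\lambda/N_n$ and $u_m=\nt{\theta-m/q}$. The function $\sin^2(\pi q\theta)$ has period $1/q$, so
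$$
 \Phi_q(\theta-k/q)=\Phi_q(\theta)T_{n,k}(\lambda),\qquad\lambda\notin U_{n,k}.
$$
Together with \eqref{eq:coefficient}, this proves (1). It also shows that the summand in (2) is at most $|\langle\psi_{n,k}\psi_{n',k'},e_\lambda\rangle|^2$, so (2) follows from the upper frame bound.

In (3) we have $|\theta|\le|\lambda|/(qN_{n-1})\le1/(2q)$. Hence $u_k\ge1/(2q)$ and
$$
 T_{n,k}(\lambda)\le\frac{\pi^2\theta^2}{4u_k^2}\le\pi^2q^2\theta^2\le\frac{\pi^2\lambda^2}{N_{n-1}^2}.
$$

For (4), only those $m$ with $u_m>\eta/b$ contribute. Since $|\sin\pi\theta|\le|\sin\pi(\theta-m/q)|+\pi m/q$, they satisfy
$$
 T_{n,m}(\lambda)\le\Big(1+\frac{\pi m}{2qu_m}\Big)^2\le2+\frac{5m^2}{q^2u_m^2}.
$$
Moreover, $t_mm^2\le1/(4x_n^2)=q^2/(4b^2)$ by the definition of $K_n$. For each integer $i\ge0$ there are at most two values of $m$ with $i\le qu_m<i+1$, and for these we have $bu_m\ge i$. Therefore
$$
 \sum_mt_mT_{n,m}(\lambda)\le2+\frac54\sum_{m:\ bu_m>\eta}\frac1{(bu_m)^2}
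 \le2+\frac54\Big(\frac2{\eta^2}+\sum_{i\ge1}\frac2{i^2}\Big)\le\frac3{\eta^2},
$$
where the last step uses $\eta\le1/128$.
\end{proof}

\section{The contradiction argument}

The following necessary condition holds for every sequence $(q_n)$.

\begin{theorem}\label{thm:necessary}
If $\mu$ admits a Fourier frame with bounds $A,B$, and $J$ is given by \eqref{eq:J}, then $\sum_{n\in J}\delta_n<\infty$.
\end{theorem}

\begin{proof}
Assume that the series diverges. By \eqref{eq:K},
$$
 \sum_{k\in K_n}\frac{\alpha_n^2}{x_n^2}\ge\frac{\delta_n}6,\qquad n\in J.
$$
For each $M$ we can therefore choose finitely many weights $t_{n,k}$, indexed by $n\in J$ with $n>M$ and by $k\in K_n$, such that
$$
 0\le t_{n,k}\le\frac{\alpha_n^2}{x_n^2},\qquad\sum_{n,k}t_{n,k}=1.
$$
Define $Y_M=\sum_{n,k}t_{n,k}T_{n,k}$. We apply the frame inequalities to each $\psi_{n,k}$ and average with these weights. Propositions \ref{prop:near} and \ref{prop:far}(1) give
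\begin{equation}\label{eq:first}
 \frac A2\le\sum_{\lambda\in\Lambda}F(\lambda)Y_M(\lambda)\le B.
\end{equation}

Next we bound the second moment. In the expansion of $Y_M^2$ we separate the terms coming from a single level from the rest. Proposition~\ref{prop:far}(4) gives
$$
 Y_M^2\le\frac3{\eta^2}Y_M+\sum_{n\ne n'}\sum_{k,k'}t_{n,k}t_{n',k'}T_{n,k}T_{n',k'}.
$$
By \eqref{eq:first} and Proposition~\ref{prop:far}(2), it follows that
$$
 \sum_{\lambda\in\Lambda}F(\lambda)Y_M(\lambda)^2\le C,\qquad C=(3\eta^{-2}+1)B.
$$
The constant $C$ does not depend on $M$.

Finally, testing the upper frame bound on the constant function shows that $\sum_{\lambda\in\Lambda}F(\lambda)\le B$. Fix $R>0$ and let $N_M\ge2R$. We use Proposition~\ref{prop:far}(3) for $|\lambda|\le R$ and the Cauchy--Schwarz inequality for $|\lambda|>R$ to get
$$
 \sum_{\lambda\in\Lambda}F(\lambda)Y_M(\lambda)
 \le\frac{\pi^2R^2B}{N_M^2}+\Big(C\sum_{\lambda\in\Lambda,\ |\lambda|>R}F(\lambda)\Big)^{1/2}.
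$$
For $R$ large, and then $M$ large, the right-hand side is less than $A/2$. This is incompatible with \eqref{eq:first}.
\end{proof}

\section{The construction of frames}

\subsection{}
We begin with a single level. For a function $h$ on $\{0,\dots,q-1\}$ write
$$
 \|h\|^2=\frac1q\sum_d|h(d)|^2,\qquad\widehat h(t)=\frac1q\sum_dh(d)e(-dt).
$$

\begin{lemma}\label{lem:level}
Let $2\le q\le b$ be integers, $x=b/q$ and $\delta=\nt x/x^2$. There are weights $\tau(1),\dots,\tau(b-1)\ge0$ such that, for every $h$,
$$
 \frac18\|h-\widehat h(0)\|^2-64\delta|\widehat h(0)|^2
 \le\sum_{l=1}^{b-1}\tau(l)|\widehat h(l/b)|^2
 \le5\|h-\widehat h(0)\|^2+128\delta|\widehat h(0)|^2.
$$
\end{lemma}

\begin{proof}
It suffices to find weights $\tau\ge0$ on $\Z/b\Z$ with
\begin{equation}\label{eq:level}
 \frac14\|h\|^2\le\sum_l\tau(l)|\widehat h(l/b)|^2\le\frac94\|h\|^2,
 \qquad\sum_{l\ne0}\tau(l)\Phi_q(l/b)\le64\delta.
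\end{equation}
Indeed, the term $l=0$ vanishes for the function $h-\widehat h(0)$, and the second inequality controls the constant function. The lemma then follows from $\frac12|u|^2-|v|^2\le|u+v|^2\le2|u|^2+2|v|^2$. Put $\alpha=\nt x$.

Suppose first that $x\ge8$. Here we use the classical perturbation argument of Paley and Wiener. For each integer $k\in(-q/2,q/2]$, let $l_k$ be an integer nearest to $kx$. The $l_k$ are distinct modulo $b$, and we let $\tau$ be the indicator function of their residues. Write $l_k/b=(k+\epsilon_k)/q$, so that $|\epsilon_k|=\nt{kx}/x\le1/16$. With $h_m(d)=(d/q)^mh(d)$ we have
$$
 \widehat h(l_k/b)-\widehat h(k/q)=\sum_{m\ge1}\frac{(-2\pi i\epsilon_k)^m}{m!}\,\widehat{h_m}(k/q).
$$
By Parseval's identity, the $\ell^2$-norm in $k$ of the right-hand side is at most $(e^{\pi/8}-1)\|h\|\le\|h\|/2$. This proves the first part of \eqref{eq:level}. For $k\ne0$ we have $\nt{l_k/b}\ge|k|/(2q)$, so Lemma~\ref{lem:basic}(1) gives $\Phi_q(l_k/b)\le\pi^2\epsilon_k^2/k^2$. If $\alpha=0$, all these terms vanish. Otherwise we split the sum at $k=1/(2\alpha)$ and find
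$$
 \sum_{k\ne0}\Phi_q(l_k/b)\le\frac{2\pi^2}{x^2}\sum_{k\ge1}\frac{\min(k\alpha,1/2)^2}{k^2}
 \le\frac{2\pi^2}{x^2}\Big(\frac\alpha2+\alpha\Big)\le30\delta.
$$

Suppose now that $x<8$. Let $K$ be an integer nearest to $x$, and set
$$
 \tau(l)=\frac q{bK}\Big|\sum_{i=0}^{K-1}e(iql/b)\Big|^2,\qquad\text{so that}\quad\tau(0)=\frac Kx.
$$
Let $G$ be the function on $\Z/b\Z$ obtained by placing $K$ copies of $h$ side by side and wrapping them modulo $b$. By Parseval's identity,
$$
 \sum_l\tau(l)|\widehat h(l/b)|^2=\frac1{Kq}\sum_{m\in\Z/b\Z}|G(m)|^2.
$$
If $K\le x$, the copies do not overlap and the right-hand side equals $\|h\|^2$. Taking $h=1$, we see that the second sum in \eqref{eq:level} is $1-K/x\le\alpha$. If $K>x$, then $K\ge2$, and the last copy overlaps the first in $r=\alpha q\le q/2$ places. The right-hand side is then
$$
 \|h\|^2+\frac2{Kq}\operatorname{Re}\sum_{d=0}^{r-1}h(d)\overline{h(q-r+d)},
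$$
which lies between $\frac12\|h\|^2$ and $\frac32\|h\|^2$. Taking $h=1$, we see that the second sum in \eqref{eq:level} is $1+2\alpha/K-K/x\le\alpha$. In both cases \eqref{eq:level} follows, because $\alpha\le64\delta$.
\end{proof}

We write $\tau_n$ for the weights that this lemma provides for $(q_n,b_n)$.

\subsection{}
Let $\cA_jf$ be the average of $f\in L^2(\mu)$ over the digits $\omega_1,\dots,\omega_j$. It is a function of the later digits, and $\cA_0f=f$. Put
$$
 w_j=\prod_{i\le j}\frac{q_i}{b_i},\qquad I_j=\Z\cap(-N_j/2,N_j/2],\qquad
 \cE_j(\lambda)=w_j\|\cA_j(f\overline{e_\lambda})\|^2.
$$
The function $e_{N_j}$ is unimodular and depends only on the digits after $\omega_j$. Hence $\cE_j(\lambda)$ depends only on $\lambda$ modulo $N_j$.

Fix $\lambda\in\Z$ and the digits after $\omega_n$, and regard $h=\cA_{n-1}(f\overline{e_\lambda})$ as a function of $\omega_n$. Then
\begin{equation}\label{eq:onestep}
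 |\cA_n(f\overline{e_{\lambda+lN_{n-1}}})|=|\widehat h(l/b_n)|,\qquad l\in\Z.
\end{equation}
Parseval's identity on $\Z/b_n\Z$ reads $\sum_l|\widehat h(l/b_n)|^2=(b_n/q_n)\|h\|^2$. Integrating over the later digits and iterating, we obtain
\begin{equation}\label{eq:tree}
 \cE_j(\lambda)=\sum_{\xi\in I_n,\ \xi\equiv\lambda\ (\mathrm{mod}\ N_j)}\cE_n(\xi),\qquad j\le n.
\end{equation}

We call a pair $(\lambda,j)$ with $\lambda\in I_j$ a \emph{node} of level $j$. The node $(\xi,n)$ \emph{descends} from $(\lambda,j)$ if $n\ge j$ and $\xi\equiv\lambda$ modulo $N_j$. A \emph{section} is a finite set $\cT$ of nodes whose residue classes $\lambda+N_j\Z$ partition $\Z$. By \eqref{eq:tree}, every section satisfies
\begin{equation}\label{eq:section}
 \sum_{(\lambda,j)\in\cT}\cE_j(\lambda)=\|f\|^2.
\end{equation}
Given a section $\cT$ and an integer $M$ that is at least as large as all its levels, we define
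\begin{equation}\label{eq:D}
 D(f)=\sum_{(\lambda,j)\in\cT}w_j\big(\|\cA_j(f\overline{e_\lambda})\|^2-\|\cA_M(f\overline{e_\lambda})\|^2\big).
\end{equation}
Then $0\le D(f)\le\|f\|^2$. We will also use that, by independence and Lemma~\ref{lem:basic}(2),
\begin{equation}\label{eq:compare}
 |\langle f,e_\lambda\rangle|^2\le\|\cA_M(f\overline{e_\lambda})\|^2\le\frac{\pi^2}4|\langle f,e_\lambda\rangle|^2,
 \qquad f\in V_M,\ \lambda\in I_M.
\end{equation}
The first of these inequalities holds for every $f\in L^2(\mu)$.

The next lemma gives a section for which $D$ is small on the first levels and nearly maximal on distant ones.

\begin{lemma}\label{lem:stop}
For every $\varepsilon\in(0,1)$ and $a\ge1$, there are an integer $a'>a$ and a section $\cT$ with all levels in $[a,a']$ such that, for every $M\ge a'$,
\begin{enumerate}
\item $D(f)\le\varepsilon\|f\|^2$ for $f\in V_a$;
\item $D(f)\ge(1-\varepsilon)\|f\|^2$ for $f\in V_M\ominus V_{a'}$.
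\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\beta\in(0,1/2)$ with $4\pi^2\beta^2\le\varepsilon/2$ and an integer $s$ with $2^{-s}\le\beta$. Put $p=4\pi^{-2}(2\beta)^s$. Choose an integer $t\ge1$ with $(1-p)^t\le\varepsilon/2$, and let $H=a+t(s+1)$.

Call a node $(\lambda,j)$ \emph{good} if $|\lambda|q_{j+1}\le\beta N_{j+1}$. Call a node of level $j\ge a$ \emph{free} if it does not descend from a good node with level in $[a,j)$. Let $\cT$ consist of the free good nodes with level in $[a,H)$, together with all free nodes of level $H$. This is a section.

Let $f\in V_a$ and $a\le j\le i$. Then $\cA_j(f\overline{e_\lambda})$ is a constant multiple of $\prod_{m>j}e(-\lambda\omega_m/N_m)$, and hence
\begin{equation}\label{eq:product}
 \|\cA_i(f\overline{e_\lambda})\|^2=\|\cA_j(f\overline{e_\lambda})\|^2\prod_{j<m\le i}\Phi_{q_m}(\lambda/N_m).
\end{equation}
Consider a free node $(\lambda,j)$. Each $(\lambda,i)$ with $i\ge j$ descends from it, and $(\lambda,j+s)$ is good because $|\lambda|/N_{j+s}\le2^{-s}$. Let $i\in[j,j+s]$ be the first level at which $(\lambda,i)$ is good. For $j\le m<i$ we have $\beta N_{m+1}<|\lambda|q_{m+1}\le N_mq_{m+1}/2$, and so $q_{m+1}/b_{m+1}>2\beta$. By \eqref{eq:product} and Lemma~\ref{lem:basic}(2), it follows that $\cE_i(\lambda)\ge p\,\cE_j(\lambda)$.

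No free node of level $j+s+1$ descends from $(\lambda,i)$. In view of \eqref{eq:tree}, the total energy of the free nodes therefore decreases by at least the factor $1-p$ from level $j$ to level $j+s+1$. Consequently, the nodes of $\cT$ of level $H$ contribute at most $(1-p)^t\|f\|^2\le\varepsilon\|f\|^2/2$ to $D(f)$.

Every other node $(\lambda,j)\in\cT$ is good. By \eqref{eq:product}, it contributes $\cE_j(\lambda)$ times
$$
 1-\prod_{j<m\le M}\Phi_{q_m}(\lambda/N_m).
$$
This number is the variance of $e(\lambda X)$, where $X=\sum_{j<m\le M}\omega_m/N_m$. Since $0\le X\le q_{j+1}/N_{j+1}$, we have $|e(\lambda X)-1|\le2\pi\beta$, so the variance is at most $\varepsilon/2$. Now (1) follows from \eqref{eq:section}.

For (2), let $a'>H$ and $f\in V_M\ominus V_{a'}$. The section has at most $N_H$ nodes, and each has $w_j\le1$ and $|\lambda|\le N_H/2$. By \eqref{eq:section}, \eqref{eq:compare} and Lemma~\ref{lem:basic}(3),
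$$
 \|f\|^2-D(f)\le\frac{\pi^2}4N_H\Big(\frac{\pi N_H}{N_{a'}}\Big)^2\|f\|^2.
$$
It remains to take $a'$ large.
\end{proof}

\subsection{}
For a weight $\sigma:\Z\to[0,\infty)$ write
$$
 S_\sigma(f)=\sum_{\lambda\in\Z}\sigma(\lambda)|\langle f,e_\lambda\rangle|^2.
$$
We now combine the two preceding lemmas. Condition \eqref{eq:criterion} enters only here.

\begin{proposition}\label{prop:block}
Assume \eqref{eq:criterion}. Let $0<\varepsilon\le1/100$, and let $a\ge1$ be so large that $128\sum_{n>a}\delta_n\le\varepsilon/2$. Then there is $a'>a$ such that, for every $M\ge a'$, some finitely supported weight $\sigma$ satisfies
\begin{enumerate}
\item $S_\sigma(f)\le6\|f\|^2$ for all $f\in L^2(\mu)$;
\item $S_\sigma(f)\le\varepsilon\|f\|^2$ for $f\in V_a$;
\item $S_\sigma(f)\ge\frac1{25}\|f\|^2$ for $f\in V_M\ominus V_{a'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\cT$ and $a'$ from Lemma~\ref{lem:stop}, applied with $\varepsilon/10$ in place of $\varepsilon$. For $M\ge a'$ and $f\in L^2(\mu)$ define
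$$
 Q(f)=\sum_{(\lambda,j)\in\cT}w_j\sum_{n=j+1}^M\sum_{l=1}^{b_n-1}\tau_n(l)\,
 \|\cA_n(f\overline{e_{\lambda+lN_{n-1}}})\|^2.
$$
By \eqref{eq:tree}, there is a weight $\sigma$ supported in $I_M$, independent of $f$, with
\begin{equation}\label{eq:Q}
 Q(f)=\sum_{\xi\in I_M}\sigma(\xi)\|\cA_M(f\overline{e_\xi})\|^2.
\end{equation}

Fix $(\lambda,j)\in\cT$ and $n>j$, and put $y_n=\|\cA_n(f\overline{e_\lambda})\|^2$. We apply Lemma~\ref{lem:level} to the function $h$ in \eqref{eq:onestep} and integrate over the digits after $\omega_n$. This shows that the sum over $l$ in the definition of $Q(f)$ lies between
$$
 \tfrac18(y_{n-1}-y_n)-64\delta_ny_n\qquad\text{and}\qquad5(y_{n-1}-y_n)+128\delta_ny_n.
$$
The differences telescope when we sum over $n$, and $y_n\le y_j$. Summing over $\cT$ and using \eqref{eq:section} and \eqref{eq:D}, we arrive at
$$
 \frac18D(f)-\frac\varepsilon4\|f\|^2\le Q(f)\le5D(f)+\frac\varepsilon2\|f\|^2.
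$$

By \eqref{eq:compare} and \eqref{eq:Q}, we have $S_\sigma(f)\le Q(f)$ for all $f$. This gives (1), and with Lemma~\ref{lem:stop}(1) it gives (2). For $f\in V_M\ominus V_{a'}$, Lemma~\ref{lem:stop}(2) and \eqref{eq:compare} yield
$$
 S_\sigma(f)\ge\frac4{\pi^2}Q(f)\ge\frac4{\pi^2}\Big(\frac{0.99}8-\frac1{400}\Big)\|f\|^2\ge\frac1{25}\|f\|^2.
 \qedhere
$$
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mu$ admits a Fourier frame and that $(q_n)$ is eventually constant or tends to infinity. Then the set $J$ in \eqref{eq:J} contains all but finitely many $n$ with $\delta_n>0$. Hence \eqref{eq:criterion} follows from Theorem~\ref{thm:necessary}.

Conversely, assume \eqref{eq:criterion}, with $(q_n)$ arbitrary. Put $r=1400$ and $\varepsilon_k=2^{-k-r}/100$ for $k\ge-r$, so that $\sum_k\varepsilon_k=1/50$. We choose integers $1\le a_1<a_2<\cdots$ and finitely supported weights $\sigma_k$, $k\ge-r$, subject to the following rules, in which $M_k=a_{k+r+1}$.
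\begin{itemize}
\item For $k\le0$, the weight $\sigma_k$ is $w_{M_k}$ times the indicator function of $I_{M_k}$.
\item For $k\ge1$, the integer $a_k$ is so large that Proposition~\ref{prop:block} applies with $\varepsilon=\varepsilon_k$ and $a=a_k$. The integer $a_{k+1}$ is at least the resulting $a'$, and $\sigma_k$ is the resulting weight for $M=M_k$.
\item For $k\ge-r$, the integer $a_{k+r+2}$ is so large that $S_{\sigma_k}(f)\le\varepsilon_k\|f\|^2$ whenever $f\perp V_{a_{k+r+2}}$.
\end{itemize}
The last rule can be met by Lemma~\ref{lem:basic}(3). Each rule bounds an integer $a_m$ from below in terms of earlier choices only, so the recursion can be carried out. For $k\le0$, equations \eqref{eq:section} and \eqref{eq:compare} give $S_{\sigma_k}(f)\le\|f\|^2$ for all $f$, and $S_{\sigma_k}(f)\ge4\pi^{-2}\|f\|^2$ for $f\in V_{M_k}$.

Let $W_0=V_{a_1}$ and $W_i=V_{a_{i+1}}\ominus V_{a_i}$ for $i\ge1$. Write $f\in L^2(\mu)$ as $\sum_if_i$ with $f_i\in W_i$, and put $f_i=0$ for $i<0$. For each $k\ge-r$ we split $f=u_k+g_k+h_k+v_k$, where
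$$
 u_k=\sum_{i<k}f_i,\qquad g_k=\sum_{i=k+1}^{k+r}f_i,\qquad h_k=f_k+f_{k+r+1},\qquad v_k=\sum_{i\ge k+r+2}f_i.
$$
Abbreviate $S_k=S_{\sigma_k}$, and note that $u_k=0$ for $k\le0$. By construction, $S_k\le6\|\cdot\|^2$,
$$
 S_k(u_k)+S_k(v_k)\le\varepsilon_k\|f\|^2,\qquad S_k(g_k)\ge\tfrac1{25}\|g_k\|^2.
$$
We also have $\sum_k\|g_k\|^2=r\|f\|^2$ and $\sum_k\|h_k\|^2\le2\|f\|^2$.

Since $S_k^{1/2}$ is a seminorm,
$$
 S_k(f)\le3\varepsilon_k\|f\|^2+18\big(\|g_k\|^2+\|h_k\|^2\big),
$$
and therefore $\sum_kS_k(f)\le(18r+37)\|f\|^2$. In the other direction, we write $g_k=f-u_k-h_k-v_k$ to get
$$
 \tfrac1{25}\|g_k\|^2\le4S_k(f)+24\|h_k\|^2+4\varepsilon_k\|f\|^2.
$$
Summing over $k$ gives $56\|f\|^2\le4\sum_kS_k(f)+49\|f\|^2$. Thus the weight $\sigma=\sum_k\sigma_k$ satisfies
$$
 \|f\|^2\le\sum_{\lambda\in\Z}\sigma(\lambda)|\langle f,e_\lambda\rangle|^2\le(18r+37)\|f\|^2,
 \qquad f\in L^2(\mu).
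$$
Taking $f=e_\lambda$ shows that each $\sigma(\lambda)$ is finite. By Theorem~\ref{thm:FS} and the remark after it, there is a set $\Lambda\subset\Z$ such that $E(\Lambda)$ is a Fourier frame for $\mu$.
\end{proof}

\end{document}
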